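# Exact scaling laws for criticality enhanced quantum sensing in a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench onto an excited-state quantum phase transition makes a many-body system very sensitive to its control parameter. For a spin-1 condensate of $N$ atoms, simulations have suggested that the long-time quantum Fisher information grows as $N^{1.3}$–$N^{1.5}$, but the true scaling has remained unknown. Here we prove that it is $N^2t^2/\ln^4N$, and obtain the exact prefactor and line shape on both transition lines. A quadrupole measurement after an echo attains the same scaling. We also show that the optimum over all coherent spin states and all sensing times $t$ is of order $N^2t^2/\ln^2N$. The logarithm disappears at the point where the two lines meet. There an unentangled input gives the Heisenberg scaling $N^2t^2/8$, which can be read out without time reversal. The proofs rest on an operator estimate that stays accurate close to the separatrix at arbitrarily long times.

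## I. INTRODUCTION

Excited-state quantum phase transitions (ESQPTs) allow criticality enhanced sensing without preparing a critical eigenstate. A coherent spin state (CSS) is placed on a classical separatrix and left to evolve, and its quantum Fisher information (QFI) then exceeds the standard quantum limit (SQL). Zhou, Kong, Lan, and Zhang [1] proposed this scheme for the quadratic Zeeman energy of an antiferromagnetic spin-1 condensate. Their numerical fits gave a QFI proportional to $N^{1.37}$ and $N^{1.47}$ on the two ESQPT lines.

The asymptotic scaling has not been settled. Guan and Lewis-Swan [2], who introduced the scheme for the Lipkin-Meshkov-Glick model, fitted exponents $1.5$ and $1.75$. They noted that the classical order parameter has a logarithmic singularity, which their system sizes could not resolve. More recently, Shao, Xing, and Fu [3] reported Heisenberg scaling on the separatrix of a two-mode condensate. With engineered central-spin interactions, a product state is known to reach one quarter of the Heisenberg limit $N^2t^2$ [4].

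The classical ingredients are well established. Mean-field spin mixing is solved by elliptic functions [5,6]. Eigenstate expectation values have been related to orbit averages [7,8], and the QFI to fluctuations of the parametric derivative of the classical action [9]. These relations come without error bounds in the regime needed here, where the state straddles the separatrix and the effect is smaller than the Heisenberg limit by powers of $\ln N$.

In this work we supply such a bound and use it to determine the scaling in the spin-1 condensate. All results are analytical, and the proofs are given in the appendices.

## II. ESQPTs AND ORBIT AVERAGES IN A SPIN-1 CONDENSATE

We consider $N$ spin-1 bosons in one spatial mode. With $\hbar=1$ and the spin interaction energy $c>0$ as the unit, the Hamiltonian is

$$H=\frac{\mathbf S^2}{2N}-qN_0. \tag{1}$$

It conserves $M=S_z$. We write $x=N_0/N$, $m=M/N$, $p=|q|$ and $\lambda=\sqrt{p(2-p)}$. Unless stated otherwise, $0<p<2$.

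The two ESQPT lines can be treated together:

- For $q>0$, set $y=x$, $\hat h=H/N$ and $\chi=0$.
- For $q<0$, set $y=1-x$, $\hat h=H/N-p$ and $\chi=1$.

In both cases the saddle point lies at $y=0$, with $h=m=0$, where $h$ denotes a value of $\hat h$. The mean-field motion obeys $\dot y^2=P(y)$ [5,6], with

$$\tfrac14P(y)=-\varepsilon^2+2[(1-p)e+\chi m^2]\,y+(\lambda^2-2h)\,y^2-2p\,y^3. \tag{2}$$

Here $e=h-m^2/2$, and $\varepsilon=\sqrt{e^2+\chi m^2}$ measures the distance from the ESQPT.

We call $(h,m)$ regular if $P$ has roots $y_3<0<y_2<y_1\le1$. The orbit then runs between $y_2$ and $y_1$, and its time average is

$$\bar y(h,m)=y_3+(y_1-y_3)\frac{\mathsf E(k)}{\mathsf K(k)},\qquad k^2=\frac{y_1-y_2}{y_1-y_3}, \tag{3}$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals.

A CSS is a product state $\zeta^{\otimes N}$. The family used in Ref. [1] is

$$\psi_\rho=\big(\sqrt\rho\,|0\rangle+\sqrt{1-\rho}\,|e_+\rangle\big)^{\otimes N},\qquad |e_+\rangle=\frac{|1\rangle+|{-1}\rangle}{\sqrt2}. \tag{4}$$

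Its transverse spin per atom is $s=2\sqrt{\rho(1-\rho)}$. It lies on a separatrix at $q_+=2(1-\rho)$ and at $q_-=-2\rho$. We put $r=\rho$ on the first line and $r=1-\rho$ on the second. On either line $\lambda=s$ and $r=1-p/2$.

## III. SCALING OF THE QFI

The QFI for $q$ is [10]

$$F_Q=4\Delta^2G_t,\qquad G_t=\int_0^te^{iH\tau}N_0e^{-iH\tau}d\tau, \tag{5}$$

so that $F_Q\le N^2t^2$. Equivalently, $F_Q=4N^2\Delta^2I_t$ with $I_t=\int_0^ty(\tau)\,d\tau$.

Our main tool replaces $I_t$ by the orbit average. Divide the joint spectrum into cells labeled by $M$ and $j=\lfloor N\hat h\rfloor$, and let $\bar y$ also denote the operator equal to $\bar y(j/N,M/N)$ on each regular cell. Let $\Pi$ project onto any collection of regular cells with $\varepsilon\ge\eta\ge1/N$. Then, for all $t>0$,

$$\big\|(I_t-t\bar y)\,\Pi\big\|\le C\Big(1+\frac{t}{N\eta}\Big). \tag{6}$$

The constant is uniform for $p$ in compact subsets of $(0,2)$. This is proved in Appendix B, without any assumption on level spacings.

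Away from the ESQPT lines, Eq. (6) gives SQL scaling. Fix $0<\rho<1$ and $q\ne q_\pm$ with $\sigma\equiv s|2\rho-1+q/2|\neq0$. If $N\to\infty$ and $t/\sqrt N\to\infty$, then

$$F_Q/(Nt^2)\to4\sigma^2(\partial_h\bar y)^2, \tag{7}$$

evaluated at the mean-field energy of $\psi_\rho$ and at $m=0$.

Our central result concerns the critical window. Fix $0<\rho<1$ and a real number $u$, and take $q=q_\pm+su/\sqrt N$. If $N\to\infty$ and $t/\ln^2N\to\infty$, then

$$F_Q=\big[256\,r^2\,\mathcal V_\pm(u)+o(1)\big]\frac{N^2t^2}{\ln^4N},\qquad \mathcal V_\pm(u)=\operatorname{Var}\ln R_\pm. \tag{8}$$

Here

$$R_+=|Z+u|,\qquad R_-=\sqrt{(Z+u)^2+Z'^2/r}, \tag{9}$$

and $Z,Z'$ are independent standard normal variables. There is no upper restriction on $t$, so the secular limit is included. Exactly on the lines,

$$\mathcal V_+(0)=\frac{\pi^2}{8},\qquad \mathcal V_-(0)=\frac{\pi^2}{24}+\frac12\operatorname{Li}_2(\beta^2),\qquad \beta=\frac{1-\sqrt r}{1+\sqrt r}. \tag{10}$$

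For example, $F_Q\simeq32\pi^2\rho^2N^2t^2/\ln^4N$ at $q_+$. Equations (7), (8) and (10) are derived in Appendix C.

The mechanism is simple. Near the separatrix $\bar y\simeq2r/\ln(1/\varepsilon)$, and the CSS samples values $\varepsilon\sim N^{-1/2}$. The quantity $\ln\varepsilon$ fluctuates by an amount of order one, so $\bar y$ fluctuates by $1/\ln^2N$. The two lines differ because magnetization noise moves the state off the singularity only when $q<0$.

The exponent of $N$ is therefore $2$, and the gain over the SQL is $N/\ln^4N$ rather than the fitted $N^{0.3}$–$N^{0.5}$. The local slope of $N^2/\ln^4N$ is $2-4/\ln N$, which is $1.30$ at $N=300$ and $1.42$ at $N=1000$. This suggests why fits give smaller exponents. We do not claim quantitative agreement at these sizes, where corrections to Eq. (8) need not be small.

One may ask whether another CSS, or another sensing time, removes the logarithm. It does not. For each fixed $0<|q|<2$ there are constants $C_1,C_2>0$ such that, for large $N$,

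$$C_1\frac{N^2}{\ln^2N}\le\sup_{\zeta,\ t>0}\frac{F_Q}{t^2}\le C_2\frac{N^2}{\ln^2N}. \tag{11}$$

The supremum includes every magnetization and every $N$-dependent choice of $\zeta$. The lower bound is reached from the saddle point at $t=\ln N/(2\lambda)+O(1)$, through the familiar exponential amplification by spin mixing [11]. The proof is in Appendix D.

The situation changes at $q=0$, where the two lines meet. Take the endpoint $\rho=0$ of the family (4). If $N\to\infty$, $Nq\to0$ and $t/\sqrt N\to\infty$, then

$$F_Q=\big[\tfrac18+o(1)\big]N^2t^2, \tag{12}$$

as shown in Appendix E. In the rotor picture [12], quantum noise gives the nematic director a small angular momentum about a random axis. The time-averaged population $N_0$ depends on that axis and so fluctuates macroscopically.

The prefactor is half that of the central-spin construction [4], but only the native collisions are needed. Unlike ground-state sensing at the same transition [13], Eq. (12) requires no adiabatic preparation.

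## IV. PROTOCOL FOR PARAMETER ESTIMATION

We first consider the echo of Refs. [1,2]. The state evolves forward under $H(q)$ and backward under $H(q+\delta q)$. One then measures

$$Q=i(a_e^\dagger a_0-a_0^\dagger a_e),\qquad a_e=(a_1+a_{-1})/\sqrt2,$$

which is the quadrupole operator $Q_{yz}$ up to a sign. The precision is $(\Delta q)^{-2}=|\partial_{\delta q}\langle Q\rangle|^2/\Delta^2Q$ at $\delta q=0$. Under the conditions of Eq. (8), Appendix C gives

$$(\Delta q)^{-2}=\big[256\,r^2\operatorname{Cov}(Z,\ln R_\pm)^2+o(1)\big]\frac{N^2t^2}{\ln^4N}. \tag{13}$$

The covariance is nonzero for every $u\ne0$, so this collective observable attains the scaling of the QFI. It vanishes at $u=0$, so the sensor should be detuned slightly from the critical point. On the positive line the covariance equals $\sqrt2D(u/\sqrt2)$, where $D$ is Dawson's integral. Its square has the maximum $0.585$ at $|u|\approx1.31$.

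At $q=0$ the reversal of the interaction can be avoided. The energies are $S(S+1)/2N$, so $e^{-iHt}=1$ at $t=2\pi N$. This is the revival of the rotor [12]. At this time and for small $q$, the probability that all atoms are still in $|e_+\rangle$ is

$$1-F_Qq^2/4+O(q^3).$$

The Fisher information of this binary outcome tends to $F_Q$ as $q\to0$, as for a Loschmidt echo [14]. A $\pi/2$ rotation about $S_x$ maps $|e_+\rangle$ to $|0\rangle$, so one only has to check whether any atom is found in the $\pm1$ sublevels. This attains Eq. (12). It does require single-atom detection and coherence over the time $2\pi N/c$.

## V. CONCLUSION

We have determined the scaling of quench sensing in a spin-1 condensate. On the ESQPT lines the long-time QFI is $N^2t^2/\ln^4N$ times an explicit function, and a quadrupole readout attains this scaling. The best any CSS can do at fixed $0<|q|<2c$ is of order $N^2t^2/\ln^2N$, while strict Heisenberg scaling holds at the junction of the lines.

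These results concern local estimation in the noiseless single-mode model. We have not shown that $\ln^{-4}N$ is the best factor over all CSSs when only long times are allowed. We have also not treated the two-mode models of Refs. [2,3], although a similar analysis should be possible there.

## APPENDIX A: EQUATIONS OF MOTION

Let $\nu=1/N$, and let a dot denote $i[H,\cdot\,]$. In operator identities, $O(a)$ is an operator of norm at most $Ca$. Constants never depend on $N$ or $t$.

The operator $T=\nu^2a_0^{\dagger2}a_1a_{-1}$ raises $x$ by $2\nu$. In a block of fixed $M$,

$$H/N=d(x)+W,\qquad W=T+T^\dagger,\qquad d(x)=\tfrac{m^2}2+x(1-x)-qx+\tfrac\nu2(1+x).$$

Moreover, $4T^\dagger T=b(x+\nu)$ and $4TT^\dagger=b(x-\nu)$, with $b(z)=z(z+\nu)[(1+\nu-z)^2-m^2]$. Direct commutation gives

$$\dot x=2i(T^\dagger-T),\qquad \dot x^2=8(T^\dagger T+TT^\dagger)-4W^2, \tag{A1}$$

and

$$\ddot x=2\{d'(x),W\}+[b(x+\nu)-b(x-\nu)]/\nu.$$

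On inserting $W=H/N-d(x)$ the cubic terms cancel. This leaves an exact identity, valid for every $q$:

$$\begin{aligned}\ddot x={}&(4-4q+2\nu)\tfrac HN-4\{x,\tfrac HN\}-(2+3\nu)m^2+\nu^2(3x-1)\\&+q\big[2(m^2+\nu)+(8+4\nu-4q)x-12x^2\big].\end{aligned} \tag{A2}$$

Fix a bounded number $h$ and put $\Delta=\hat h-h$. Since $\{x,H/N\}=2xH/N-i\nu\dot x$, Eq. (A2) gives

$$\ddot y=\tfrac12P'(y)+O(1)\Delta+O(\nu). \tag{A3}$$

For $\dot y^2$ we need an error that is small near the saddle. Because $|m|\le1-x$, the matrix elements of $T$ are at most $C(y+\nu)$. For the same reason, $4T^\dagger T$ and $4TT^\dagger$ both equal $x^2[(1-x)^2-m^2]$ up to $C\nu(y+\nu)$.

Define $w=e+py-y(1-y)$. Then

$$|w|\le C(y+\varepsilon),\qquad W-w=\Delta+O(\nu),\qquad P=4x^2[(1-x)^2-m^2]-4w^2.$$

Using $W^2=w^2+(w+W)(W-w)+[W,w]$ in Eq. (A1), we find

$$\dot y^2=P(y)+(y+\varepsilon+\nu)\,[O(1)\Delta+O(\nu)]. \tag{A4}$$

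Now let $\eta\ge\nu$, and let $g$ satisfy $|g^{(n)}(y)|\le C(y+\eta)^{-n-1}$ on $[0,1]$ for $n=0,1,2$. The operator $B=g(y)\dot y$ then has $\|B\|\le C$.

By Taylor's theorem, $\dot g-g'\dot y$ has matrix elements at most $C\nu(y+\eta)^{-2}$. Its product with $\dot y$ is therefore $O(\nu/\eta)$. Substituting Eqs. (A3) and (A4) into $\dot B=\dot g\,\dot y+g\,\ddot y$ yields

$$\dot B=Pg'+\tfrac12P'g+\frac{1+\varepsilon/\eta}{\eta}\,[O(1)\Delta+O(\nu)]. \tag{A5}$$

This is an operator form of a hypervirial relation [15].

## APPENDIX B: SECULAR LIMIT WITH AN ERROR BOUND

We seek $g$ with $Pg'+P'g/2=y-\bar y$. Take $z_0<0$ such that $P>0$ on $(-\infty,z_0)$ and $z_0$ is not a multiple root. Set

$$g(y)=-\frac1{4p\,\Omega}\int_{-\infty}^{z_0}\frac{dz}{(y-z)\sqrt{P(z)}},\qquad\Omega=\int_{-\infty}^{z_0}\frac{dz}{\sqrt{P(z)}}. \tag{B1}$$

This is an average of $-1/[4p(y-z)]$ over $z\le z_0$. Hence, for $y\ge0$,

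$$|g^{(n)}(y)|\le\frac{n!}{4p\,(y+|z_0|)^{n+1}}. \tag{B2}$$

Let $A(y,z)=[P(y)\partial_y+P'(y)/2](y-z)^{-1}$. For a cubic with leading coefficient $-8p$, Abel's classical interchange identity reads

$$A(y,z)=A(z,y)-4p(y-z),$$

as can be checked by expansion. Also, $A(z,y)/\sqrt{P(z)}=\partial_z[\sqrt{P(z)}/(z-y)]$.

Integrate the identity against $dz/\sqrt{P(z)}$ over $[-L,z_0]$. The boundary term at $-L$ depends on $y$ only at order $L^{-1/2}$. Letting $L\to\infty$ gives

$$Pg'+\tfrac12P'g=y-y_*+\frac{\sqrt{P(z_0)}}{4p\,\Omega\,(y-z_0)}, \tag{B3}$$

where $y_*$ is independent of $y$.

By Eq. (2), $P(y)=-4\varepsilon^2+O(\varepsilon)y+O(1)y^2$ on bounded intervals. The smallest root therefore satisfies

$$y_3\le-\varepsilon/C. \tag{B4}$$

For a regular cell choose $z_0=y_3$, so that the last term of Eq. (B3) vanishes. After division by $\sqrt P$, the left side becomes $(\sqrt P\,g)'$, whose integral over $[y_2,y_1]$ is zero. Thus $y_*$ is the orbit average (3).

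A vector $\phi_j$ in the cell stays in it under the evolution and has $\|\Delta\phi_j\|\le\nu\|\phi_j\|$. Equations (B2) and (B4) let us apply Eq. (A5) with $\eta=\varepsilon$. Integrating over time, we obtain

$$\|(I_t-t\bar y)\phi_j\|\le C\Big(1+\frac t{N\varepsilon}\Big)\|\phi_j\|. \tag{B5}$$

It remains to sum over cells. Let $f(\tau)\propto[\sin(\tau/4)/\tau]^4$ be a probability density, and put

$$I'=\int f(\tau)\,e^{iH\tau}I_te^{-iH\tau}d\tau.$$

A time shift by $\tau$ changes $I_t$ by at most $2|\tau|$ in norm, so $\|I'-I_t\|\le C$. The operator $I'$ also satisfies Eq. (B5).

The Fourier transform of $f$ is supported in $[-1,1]$, so $I'$ connects only energies that differ by at most one. The vectors $(I'-t\bar y)\phi_j$ are therefore orthogonal when their $M$ differ or their $j$ differ by at least three. Summing costs only a factor $\sqrt3$, which proves Eq. (6).

## APPENDIX C: SCALING NEAR THE ESQPT LINES

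*Statistics of the initial state.* In a product state, any centered one-body operators $\tilde O_i$ with bounded single-atom terms satisfy

$$\|\tilde O_1\cdots\tilde O_n\psi\|\le C_nN^{n/2}. \tag{C1}$$

Indeed, a term in the squared norm vanishes if some atom label occurs only once.

For $\psi=\psi_\rho$, write $N(\hat h-h_0)=H_1+H_2$. Here $h_0=\mp r(q-q_\pm)$ is the mean-field energy, $H_1$ is the centered form of $sS_x-qN_0$, and $H_2=(\mathbf S-\langle\mathbf S\rangle)^2/2N$. The variance of $H_1$ is $N\sigma^2$, and $\sigma=sr$ at $q_\pm$.

Define the commuting variables

$$Z_N=\sqrt N(\hat h-h_0)/\sigma,\qquad \mu=\sqrt N\,m.$$

All their moments are bounded, by Eq. (C1).

The state $e^{-iH_1\tau}\psi$ is a product state whose mean spin has moved by $O(N|\tau|)$. Hence $\|H_2e^{-iH_1\tau}\psi\|\le C(1+N\tau^2)$, and Duhamel's formula gives

$$\big\|\big(e^{-i\kappa Z_N}-e^{-i\kappa H_1/\sigma\sqrt N}\big)\psi\big\|\le C(|\kappa|+|\kappa|^3)/\sqrt N. \tag{C2}$$

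The single-atom terms of $H_1$ and $M$ have zero covariance. Therefore $(Z_N,\mu)$ converges in law to $(Z,\sqrt{1-\rho}\,Z')$.

Equation (C2) also bounds the difference between the characteristic functions of $Z_N$ and $Z$ by $C(|\kappa|+|\kappa|^3)/\sqrt N$. Esseen's smoothing inequality [16], with cutoff $N^{1/8}$, then shows that their distribution functions differ by $O(N^{-1/8})$. So for every interval $J$,

$$\Pr(Z_N\in J)\le C(|J|+N^{-1/8}). \tag{C3}$$

*Noncritical case.* At $(h_0,0)$, the initial value of $y$ is a simple root of $P$ when $\sigma\ne0$. Since $P(0)<0$ and $P(1)<0$, a whole neighborhood of this point is regular, and $\bar y$ is smooth there in $(h,m^2)$. Its complement has probability $O(N^{-2})$, by the fourth moments. Equation (6) with constant $\eta$ and a Taylor expansion give

$$\big[I_t-t\bar y(h_0,0)\big]\psi=\frac{t\sigma\,\partial_h\bar y}{\sqrt N}Z_N\psi+O(1+t/N).$$

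This proves Eq. (7).

*Critical case.* On each cell define

$$\xi=\sqrt N\,e/(sr),\qquad R=\sqrt{\xi^2+\chi\mu^2/r^2}.$$

Then $\xi=Z_N\mp u+O[(1+|Z_N|+\mu^2)/\sqrt N]$. By the symmetry of the normal law, $R$ converges in law to $R_\pm$.

Let $\Pi$ select the cells with $|\xi|\ge N^{-1/8}$ and $|\xi|,|\mu|\le N^{1/8}$. The remaining cells have probability $O(N^{-1/8})$, by Eq. (C3) and the moment bounds. On the selected cells,

$$N^{-5/8}/C\le\varepsilon\le CN^{-3/8},\qquad |h|\le CN^{-3/8}.$$

Putting $y=\varepsilon z$ in Eq. (2) gives, for bounded $z$,

$$P/4\varepsilon^2=\lambda^2z^2+2(1-p)(e/\varepsilon)z-1+O(N^{-3/8}).$$

The quadratic has well-separated roots of opposite signs. Use $(1-p)^2+\lambda^2=1$ to find their difference, and the sum of the three roots of $P$ to find $y_1$. With relative errors $O(N^{-3/8})$,

$$y_2-y_3=\frac{2\sqrt{e^2+\chi\lambda^2m^2}}{\lambda^2}=\frac{2rR}{s\sqrt N},\qquad y_1=r.$$

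The selected cells are thus regular.

For $k'^2=1-k^2\to0$, one has $\mathsf E=1$ and $2\mathsf K=\ln(16/k'^2)$ up to errors $O(k'^2|\ln k'|)$. Equation (3) becomes

$$\bar y=\frac{2r}{\Lambda-\ln R}+O(N^{-1/3}),\qquad\Lambda=\ln(8s\sqrt N). \tag{C4}$$

Apply Eq. (6) to $\Pi\psi$, and the bound $\|I_t\|\le t$ to $(1-\Pi)\psi$. The total error is $O(1+tN^{-1/16})$, which is $o(t/\Lambda^2)$. Hence

$$\Big(I_t-\frac{2rt}\Lambda\Big)\psi=\frac{2rt}{\Lambda^2}\,[Y\psi+o(1)],\qquad Y=\frac{\Pi\ln R}{1-\Lambda^{-1}\ln R}. \tag{C5}$$

For large $N$, $|Y|\le2\Pi|\ln R|$. By Eq. (C3), the selected cells with $R<a$ have probability at most $Ca$. Together with the moment bounds, this makes $\langle Y^4\rangle$ bounded. Since $Y$ converges in law to $\ln R_\pm$, its variance converges as well. Equation (8) follows from $\Lambda\sim\frac12\ln N$.

For Eq. (10), the identity $\operatorname{Var}\ln|Z|=\pi^2/8$ is standard. For $R_-$, use polar coordinates for $(Z,Z')$. The logarithm of the radius has variance $\pi^2/24$. The independent angular part is, up to a constant,

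$$\ln|1-\beta e^{2i\varphi}|=-\sum_{n\ge1}\beta^n\cos(2n\varphi)/n,$$

which has variance $\operatorname{Li}_2(\beta^2)/2$.

*Readout.* We have $\Delta^2Q=N$ and $|\partial_{\delta q}\langle Q\rangle|=|\langle[Q,G_t]\rangle|$. Both $Q$ and $H_1$ transfer one atom from the initial mode to the orthogonal real combination of $|0\rangle$ and $|e_+\rangle$. This gives

$$Q\psi=\pm iH_1\psi/\sigma=\pm i\sqrt N\,Z_N\psi+O(1).$$

Equation (C5) and the fourth-moment bounds then give Eq. (13).

Gaussian integration by parts shows that, up to a sign, the covariance is the mean of $(Z+u)/R_\pm^2$. For $R_+$ this is a principal value, equal to $\sqrt2D(u/\sqrt2)$. Pairing opposite values of $Z+u$ shows that the mean has the sign of $u$ on both lines.

## APPENDIX D: OPTIMUM OVER STATES AND TIMES

*Upper bound.* Let $\psi$ be any CSS, with mean values $h_0$ and $m_0$ of $\hat h$ and $m$. By Eq. (C1), both operators have fluctuations $O(N^{-1/2})$.

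Form $P$ at $(h_0,m_0)$, and let $y_3\le0$ be its smallest real root. In Eq. (B1) choose $z_0=y_3-\eta$ with $\eta=N^{-1/8}$.

By Eq. (B4), $|P'(z)|\le C|z|$ and $P(z)\le Cz^2$ for bounded $z\le y_3$. It follows that

$$P(z_0)\le C\eta|z_0|,\qquad \Omega\ge\ln(2+1/|z_0|)/C.$$

The last term of Eq. (B3) is therefore at most

$$\frac{C\sqrt{\eta/|z_0|}}{\ln(2+1/|z_0|)}\le\frac{C'}{\ln N}.$$

The second inequality follows by treating $|z_0|\ge N^{-1/16}$ and $|z_0|<N^{-1/16}$ separately.

In Eq. (A5), replacing $m$ by $m_0$ in $P$ costs $O(\eta^{-2})(m-m_0)$. Thus

$$\dot B=y-y_*+O(1/\ln N)+O(N^{1/4})(\hat h-h_0)+O(N^{1/4})(m-m_0).$$

Since $\hat h$ and $m$ are conserved, integration gives $\|(I_t-ty_*)\psi\|\le C(1+t/\ln N)$. This proves the upper bound in Eq. (11) for $t\ge\delta\ln N$, with any fixed $\delta>0$.

For shorter times, take a basis $O_a$ of Hermitian one-body operators. Each $\dot O_a$ is a combination of terms $O_b$ and $O_bO_c/N$. Because $\|O_b\|\le CN$,

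$$\big\|\big(O_bO_c-\langle O_b\rangle\langle O_c\rangle\big)\psi(\tau)\big\|\le CN(\Delta O_b+\Delta O_c).$$

Gronwall's inequality gives $\Delta N_0(\tau)\le C\sqrt Ne^{C\tau}$, and so $F_Q\le CNt^2e^{2Ct}$. For small enough $\delta$ this completes the upper bound.

*Lower bound.* Take $\rho=0$ if $q>0$ and $\rho=1$ if $q<0$. Then $y\psi=0$ and $\chi m\psi=0$, while $\|\hat h\psi\|$ and $\|m^2\psi\|$ are $O(\nu)$. In particular $\Delta H\le C$. Also,

$$\gamma\equiv\|NW\psi\|^2=(1+\chi)(1-\nu)/2.$$

Let $Y_n(\tau)=\langle y^n(\tau)\rangle$. Use Eqs. (A3) and (A4) with $h=0$ in $\ddot Y_2=\langle2\dot y^2+\{y,\ddot y\}\rangle$. The cubic term of $2P+yP'$ is negative and can be dropped. The Cauchy-Schwarz inequality then gives

$$\ddot Y_2\le16\lambda^2Y_2+C\nu(\sqrt{Y_2}+\nu),\qquad Y_2(0)=\dot Y_2(0)=0.$$

For a large constant $A$, the function $A\nu^2(2e^{4\lambda\tau}-e^{3\lambda\tau})$ satisfies the reverse inequality, with positive initial value and slope. The right side is increasing in $Y_2$, so comparison gives $Y_2\le2A\nu^2e^{4\lambda\tau}$.

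Next, Eq. (A2) has the form

$$\ddot y=\Xi+[4\lambda^2+O(\nu)]y-4\{y,\hat h\}-12py^2,$$

with $\Xi$ conserved. Evaluating at $\tau=0$ gives $\langle\Xi\rangle=2\langle HyH\rangle=4\nu\gamma$. Therefore

$$\ddot Y_1=4\lambda^2Y_1+4\nu\gamma+O(\nu^2e^{4\lambda\tau}).$$

With zero initial data, the solution is

$$Y_1=\frac{\nu\gamma}{\lambda^2}(\cosh2\lambda\tau-1)+O(\nu^2e^{4\lambda\tau}).$$

Choose $e^{2\lambda t}=\kappa N$ with $\kappa>0$ small and fixed. Then $Y_1(t)$ is bounded below by a positive constant.

Finally, $i[H,I_t]=y(t)-y(0)$, so the uncertainty relation gives $F_Q\ge N^2Y_1(t)^2/\Delta^2H$. This is at least a constant times $N^2$, which proves the lower bound.

## APPENDIX E: HEISENBERG SCALING AT THE JUNCTION

Let $\psi=|e_+\rangle^{\otimes N}$ and $Nq\to0$. For fixed $A>1$, let $\Pi$ project onto $1/A\le H\le A$ and $M^2\le AN$. Constants in this appendix may depend on $A$.

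For a unit vector $\phi$ in the range of $\Pi$, we have $W\phi=-x(1-x)\phi+O(\nu)$. Equation (A1) then gives $\|\dot x\phi\|^2=O(\nu)$. On the same range, Eq. (A2) reads

$$N\ddot x=(4-8x)H-2M^2/N+4i\dot x+O(N|q|+\nu).$$

Integrate this from $0$ to $t$ and apply it to $H^{-1}\Pi\psi$. The term $N\ddot x$ leaves only boundary terms of size $O(\sqrt N)$, so

$$\frac{G_t}{Nt}\Pi\psi=\Big(\frac12-\frac{M^2}{4NH}\Big)\Pi\psi+O\Big(\frac{\sqrt N}t+N|q|+\nu\Big). \tag{E1}$$

In $|e_+\rangle$ the spin has zero mean, and its matrix of second moments is $\operatorname{diag}(1,0,1)$. In the counting used for Eq. (C1), only pairings of atom labels survive as $N\to\infty$. The joint moments of $(\mathbf S^2/N,M^2/N)$ therefore converge to those of $(Z^2+Z'^2,Z'^2)$, which determine the limit law.

Since $\|H-\mathbf S^2/2N\|\le N|q|\to0$, the pair $(2H,M^2/N)$ has the same limit. The bracket in Eq. (E1) thus converges in law to $\frac12\sin^2\varphi$, with $\varphi$ uniform. Its variance is $1/32$.

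The omitted part of $G_t\psi/(Nt)$ has norm at most $\|(1-\Pi)\psi\|$. This tends to zero when $N\to\infty$ and then $A\to\infty$, which proves Eq. (12).

## REFERENCES

[1] L. Zhou, J. Kong, Z. Lan, and W. Zhang, Phys. Rev. Research **5**, 013087 (2023); arXiv:2209.11415.

[2] Q. Guan and R. J. Lewis-Swan, Phys. Rev. Research **3**, 033199 (2021); arXiv:2103.13418.

[3] L. Shao, H.-J. Xing, and L. Fu, arXiv:2610.17047.

[4] R. Puig, P. Sekatski, P. A. Erdman, P. Abiuso, J. Calsamiglia, and M. Perarnau-Llobet, arXiv:2412.02754.

[5] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A **72**, 013602 (2005).

[6] P. Feldmann, C. Klempt, A. Smerzi, L. Santos, and M. Gessner, Phys. Rev. Lett. **126**, 230602 (2021).

[7] P. Ribeiro, J. Vidal, and R. Mosseri, Phys. Rev. E **78**, 021106 (2008); G. Engelhardt, V. M. Bastidas, W. Kopylov, and T. Brandes, Phys. Rev. A **91**, 013631 (2015).

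[8] Y. Ding, J. Luo, and Y. Huang, arXiv:2610.28163.

[9] M. RouhbakhshNabati, D. Braun, and H. Schomerus, arXiv:2504.21306.

[10] S. Pang and T. A. Brun, Phys. Rev. A **90**, 022117 (2014).

[11] M. Gabbrielli, L. Pezzè, and A. Smerzi, Phys. Rev. Lett. **115**, 163002 (2015).

[12] R. Barnett, J. D. Sau, and S. Das Sarma, Phys. Rev. A **82**, 031602(R) (2010); arXiv:1003.2634.

[13] S. S. Mirkhalaf, E. Witkowska, and L. Lepori, Phys. Rev. A **101**, 043609 (2020); arXiv:1912.02418.

[14] T. Macrì, A. Smerzi, and L. Pezzè, Phys. Rev. A **94**, 010102(R) (2016).

[15] J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XVI.3. If a distribution has characteristic function $\Phi$, its distribution function differs from the standard normal one by at most $\pi^{-1}\int_{-L}^{L}|\Phi(\kappa)-e^{-\kappa^2/2}|\,d\kappa/|\kappa|+C/L$, for every $L>0$.
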